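\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\defi}{\stackrel{\text{def}}{=}}

\begin{document}

\begin{center}
{\large \bf THE LOCKING EXPONENT \\ OF TWO WEAKLY COUPLED SPIN GLASSES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
Two independent spin glasses with continuous replica symmetry breaking are coupled by a Gaussian term of variance $z$, which does not affect the free energy per spin. We prove that the mean square difference of their overlaps decays like $z^{-2/3}$, and we express the constant through the Parisi function and a quartic oscillator. This determines the mode locking integral of Franz, Parisi and Ricci-Tersenghi at large coupling, and disproves the predicted exponent $1/2$. With the volume sent to infinity first, the result holds for the Sherrington--Kirkpatrick model whenever replica symmetry is broken.
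\end{abstract}

\section{Introduction}

Two independent samples of a mean field spin glass have independent overlaps. A random coupling between the samples pulls the two overlaps together, even when it is negligible compared with the volume. This is called locking, or synchronization. Panchenko \cite{multi} derived it from the joint Ghirlanda--Guerra identities, and it has become a basic tool for models with several species; see also \cite{gt} for random energy models and \cite{ek} for a recent version. These results do not give the size of the difference between the overlaps at a given strength of the coupling.

That question was raised by Franz, Parisi and Ricci-Tersenghi \cite{fpr}. Let $\D(z)$ be the mean square difference of the two overlaps when the coupling has variance $z$ and the volume is infinite. Its primitive is, up to normalization, the logarithm of their {\it mode locking integral}. In finite volume the same quantity is the derivative in the interpolation of Guerra and Toninelli \cite{guto}, so it governs the finite-size corrections to the Parisi formula. The authors of \cite{fpr} write $\D(z)$ as an average over two Ruelle cascades, and observe that
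\begin{quote}
{\it ``Although the previous formulae are explicit, we cannot obtain the large-$z$ behavior analytically, and we must resort to the indignity of numerical evaluations''.}
\end{quote}
From these they predict $\D(z)\propto z^{-1/2}$, neglecting possible logarithms or small powers. The exponent $1/2$ is the input for their predictions on the finite-size corrections in the Sherrington--Kirkpatrick (SK) model and on the decay of correlations in Dyson's hierarchical spin glass. In \cite{fpr2} they prove an upper bound of this square root type for the overlaps of windows in long-range models.

We show that the exponent is $2/3$. For a Parisi function $q$ under mild regularity conditions,
\[
\lim_{z\to\infty} z^{2/3}\,\D(z)=\frac{4^{2/3}\lambda_*}{3}\int_0^1\Big(\frac{q'(u)}{u}\Big)^{2/3}du ,
\]
where $\lambda_*$ is the value of $\lambda>0$ at which the operator $-\frac{d^2}{dx^2}+\frac14(x^2+\lambda)^2-3x$ has lowest eigenvalue zero. This covers the example simulated in \cite{fpr}, and the SK model with or without a field. The volume always tends to infinity before $z$ does, and we prove nothing about couplings that grow with the volume at a prescribed rate.

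The proof cuts the levels of the cascades into short blocks. Inside a block the two trees form a nonhierarchical random energy model in the sense of Bolthausen and Kistler \cite{bk}, whose freezing temperatures almost coincide. We reduce its free energy to an exponential moment of the lower envelope of parabolas attached to Poisson points. Such envelopes are familiar from Burgers turbulence \cite{kida}, and the cube root which appears is of the same nature as the one in the theory of random convex chains \cite{barany}.

\section{General Setting}

A {\it Parisi function} is the quantile function of a probability measure on $[0,1]$: a nondecreasing, left-continuous map $q:[0,1]\to[0,1]$ which is continuous at $0$.

Fix {\it levels} $0<\zeta_1<\dots<\zeta_r<1$. A {\it cascade} \cite{ruelle} is a rooted tree of depth $r$ in which the children of each vertex of generation $i-1$ carry the points of an independent Poisson process of intensity $\zeta_i w^{-1-\zeta_i}dw$ on $\R_+$. These children are said to be at level $\zeta_i$. The weight $w_\alpha$ of a leaf $\alpha$ is the product of the points along its ancestral line. For two leaves, $U$ denotes the first level at which their ancestors differ, with $U=1$ if the leaves coincide.

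If $q$ is a step function which jumps only at levels, the normalized weights and the overlap $R=q(U)$ define the Ruelle cascade $\G$ with Parisi function $q$. The overlap of two samples is distributed as $q$ of a uniform variable. The law of the array of overlaps of infinitely many samples depends only on $q$, so levels at which $q$ does not jump can be added or removed. For general $q$, the cascade $\G$ is the random measure on the sphere of squared radius $q(1)$ in a Hilbert space whose overlap array is the limit of those of step functions tending to $q$. We refer to \cite{bs} and \cite[Section 1.3 and Chapter 2]{book} for this, and for the following standard facts.

\begin{prop}\label{standard}
{\rm (i)} Let $(w_i)$ be a Poisson process of intensity $\zeta w^{-1-\zeta}dw$, and let $M_i>0$ be i.i.d.\ with $\E M^\zeta<\infty$. Then $(w_iM_i)$ has the law of $((\E M^\zeta)^{1/\zeta}w_i)$. This remains true if the points carry further i.i.d.\ marks, independent of the $M_i$. The total weight of a cascade has the law of $c\,S_{\zeta_1}$, where, with $\zeta_{r+1}=1$,
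\begin{equation}\label{mass}
\log c=\sum_{i=1}^r\frac1{\zeta_i}\log\Gamma\Big(1-\frac{\zeta_i}{\zeta_{i+1}}\Big).
\end{equation}
Here $S_a$ is the positive stable variable of index $a$. With $\gamma$ Euler's constant,
\begin{equation}\label{stable}
\E S_a^p=\frac{\Gamma(1-p/a)}{\Gamma(1-p)}\quad(p<a),\qquad \E\log S_a=\gamma\Big(\frac1a-1\Big).
\end{equation}

{\rm (ii)} Let a random probability measure be reweighted by $e^X$, where $X$ is a centered Gaussian field of constant variance whose covariance is a given continuous function of finitely many overlaps. Then $\E\log\int e^X-\frac12{\rm Var}X$, and the law of the overlaps of distinct replicas after reweighting, depend continuously on the law of the overlaps of distinct replicas before reweighting.
\end{prop}

We shall also use a concavity theorem from \cite[Proposition 5.5]{chi}; see also \cite[Lemma 1.1]{fpr2}. A proof of the case we need is given in the appendix.

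\begin{thm}[Chen--Ho--Issa]\label{concave}
Consider centered Gaussian fields $H$ on $\{-1,1\}^M$ such that $\E H(\s)H(\tau)$ depends only on the coordinatewise product $\s\tau$. Then $\E\log\sum_\s e^{H(\s)}$ is a concave function of the covariance.
\end{thm}

\begin{df}[Coupled system]
Let $\G,\G'$ be independent cascades with Parisi function $q$, and denote their overlaps by $R,R'$. Let $Y$ be a centered Gaussian field on the product with covariance $RR'$. We write $\langle\cdot\rangle_z$ for the average over independent samples from the probability measure proportional to $e^{\sqrt zY}d\G\,d\G'$, and set
\[
F(z)\defi\E\log\int e^{\sqrt zY}d\G\,d\G',\qquad \D(z)\defi\E\big\langle (R-R')^2\big\rangle_z .
\]
In the {\em symmetric} system, each state of $\G$ and of $\G'$ carries in addition a uniform sign. An overlap is multiplied by the signs of its two states, and $Y$ by the signs of its two arguments. The corresponding quantities are written $F^\pm$, $\D^\pm$ and $\langle\cdot\rangle^\pm_z$.
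\end{df}

The symmetric system describes models without external field. Summing over the signs replaces $e^{\sqrt zY}$ by $\cosh(\sqrt zY)$. The two systems are those of equations [35] and [36] in \cite{fpr}, with the inverse temperature absorbed in $z$. The problem of \cite{fpr} reads:
\begin{quote}
{\it How fast does $\D(z)$ tend to zero when the Parisi measure has a continuous part?}
\end{quote}
The answer is given by Theorem \ref{main} and Corollary \ref{locking}. The theorem is proved in Section \ref{proofs}.

\section{Locking of the Overlaps}
\subsection{The Locking Free Energy}

If the two overlaps were exactly equal, $F$ would be linear in $z$. We subtract this linear term and put
\[
\Delta(z)=\Delta_q(z)\defi F(z)-\frac z2\Big(q(1)^2-\int_0^1q(u)^2du\Big)=F(z)-\frac z2\int_0^1u\,d(q^2)(u).
\]
We define $\Delta^\pm$ from $F^\pm$ in the same way.

For a step function with $\delta_0=q(0)$ and jumps $\delta_i$ at the levels $\zeta_i$, the field can be realized as
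\begin{equation}\label{field}
Y(\alpha,\alpha')=\sum_{i,j=0}^r\sqrt{\delta_i\delta_j}\;g(\alpha_{|i},\alpha'_{|j}),
\end{equation}
where $\alpha_{|i}$ is the ancestor of $\alpha$ in generation $i$ and the $g$'s are independent standard Gaussians. Call a field {\it one-sided} if it consists of independent centered Gaussians of a common variance $v$, attached to the vertices at one level $\zeta$ of one of the trees. We shall use repeatedly that
\begin{equation}\label{onesided}
\begin{array}{c}
\text{adding an independent one-sided field multiplies the}\\
\text{unnormalized partition function, in law, by } e^{\zeta v/2}.
\end{array}
\end{equation}
Indeed, attach to each vertex at that level the points carried by its descendants, and all variables $g$ indexed by this vertex or by one of its descendants. These are i.i.d.\ marks, so Proposition \ref{standard}(i) applies. The argument holds for arbitrary variances in \eqref{field}, and in the symmetric system as well.

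\begin{lem}\label{basic}
Let $q,\tilde q$ be Parisi functions.
\begin{enumerate}
\item[\rm (a)] $\Delta'=\D/4$ and $(\Delta^\pm)'=\D^\pm/4$. Moreover $\Delta\le\Delta^\pm$.
\item[\rm (b)] $|\Delta_q(z)-\Delta_{\tilde q}(z)|\le2z\|q-\tilde q\|_1$, and likewise for $\Delta^\pm$.
\item[\rm (c)] If $q-\tilde q$ is nondecreasing, then $\Delta_q\ge\Delta_{\tilde q}$.
\item[\rm (d)] The free energy $\Phi(z_1,z_2)$ of the symmetric system with a coupling of covariance $z_1RR'+z_2|RR'|$ is concave on $\R_+^2$. In particular $F=\Phi(0,\cdot)$ and $F^\pm=\Phi(\cdot,0)$ are concave.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{standard}(ii) it is enough to treat step functions on a common set of levels. Differentiating \eqref{onesided} at $v=0$ and integrating by parts gives $\E\langle\one\{U\le\zeta\}\rangle=\zeta$ for each level $\zeta$. Hence $U$ and $U'$ keep their individual laws under any coupling of the form \eqref{field}, whatever the variances. In particular $\E\langle R^2\rangle_z=\E\langle R'^2\rangle_z=\int q^2$. As $F'(z)=\frac12(q(1)^2-\E\langle RR'\rangle_z)$, the identities in (a) follow. The inequality follows from the concavity of the logarithm, since $Y$ and $-Y$ have the same law.

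Now interpolate linearly, with parameter $\tau$, between the covariances associated with $\tilde q$ and $q$. The derivative of the free energy minus half the variance is
\[
-\frac z2\,\E\big\langle q(U)q(U')-\tilde q(U)\tilde q(U')\big\rangle_\tau ,
\]
with the signs as an extra factor in the symmetric system. The marginal laws of $U$ and $U'$ give (b). Without signs they also give
\[
\Delta_q(z)-\Delta_{\tilde q}(z)=\frac z4\int_0^1\E\big\langle(q(U)-q(U'))^2-(\tilde q(U)-\tilde q(U'))^2\big\rangle_\tau\,d\tau,
\]
which proves (c).

For (d), take Derrida's generalized random energy model on $(\{-1,1\}^N)^r$, at inverse temperature one, with variance $2N\log2/\zeta_i^2$ in generation $i$. Its overlap array converges to that of the cascade \cite{bovier}. Theorem \ref{concave} applies to two coupled copies of this model, with two additional spins for the signs, and concavity survives the limit.
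\end{proof}

\subsection{Behavior at Large Coupling}

\begin{ass}\label{regular}
The function $q$ is continuously differentiable on an open subset $O$ of $(0,1)$ of Lebesgue measure one, and $q(u)-q(0)\le Cu$ for some constant $C$.
\end{ass}

Atoms and gaps of the Parisi measure are allowed. Under this assumption
\[
\I(q)\defi\int_0^1\Big(\frac{q'(u)}u\Big)^{2/3}du
\]
is finite, by H\"older's inequality and the finiteness of $\int u^{-2/3}dq(u)$. It is positive unless $q'$ vanishes on $O$.

For $\lambda\ge0$, let $E(\lambda)$ be the lowest eigenvalue of
\[
H_\lambda\defi-\frac{d^2}{dx^2}+\frac14(x^2+\lambda)^2-3x\qquad\text{on }L^2(\R).
\]
The function $E$ is continuous, strictly increasing and unbounded. The square root of the Gaussian density with mean $1$ and variance $1/4$, used as a trial function, gives $E(0)\le1+\frac{43}{64}-3<0$. Thus there is a unique $\lambda_*>0$ with
\[
E(\lambda_*)=0 .
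\]
(Gaussian trial functions suggest $\lambda_*\approx1.4$. The numerical value is not used.)

\begin{thm}\label{main}
Under Assumption \ref{regular},
\[
\lim_{z\to\infty}\frac{\Delta(z)}{(z/4)^{1/3}}=\lambda_*\,\I(q).
\]
If $q(0)=0$, the same holds for $\Delta^\pm$.
\end{thm}

\begin{cor}[Locking Exponent]\label{locking}
Under Assumption \ref{regular},
\begin{equation}\label{law}
\lim_{z\to\infty}z^{2/3}\,\D(z)=\frac{4^{2/3}}3\,\lambda_*\,\I(q).
\end{equation}
If $q(0)=0$, the same holds with $\D(z)$ replaced by $\D^\pm(z)$ or by $\E\langle(|R|-|R'|)^2\rangle^\pm_z$.
\end{cor}

\begin{proof}
By concavity, for $0<\rho<1$,
\[
\frac{\Delta((1+\rho)z)-\Delta(z)}{\rho z}\le\frac{\D(z)}4\le\frac{\Delta(z)-\Delta((1-\rho)z)}{\rho z}.
\]
Multiply by $z^{2/3}$, let $z\to\infty$ and then $\rho\to0$. The proof for $\D^\pm$ is identical. Finally, $(R-R')^2-(|R|-|R'|)^2=4(RR')_-$. The function $s\mapsto\Phi(z-s,s)$ is concave, and its derivative at $0$ is $-\E\langle(RR')_-\rangle^\pm_z$. Therefore
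\[
\E\langle(RR')_-\rangle^\pm_z\le\frac{F^\pm(z)-F(z)}z=o(z^{-2/3}).\qedhere
\]
\end{proof}

The last quantity in the corollary is the one evaluated numerically in \cite[eq.~37]{fpr}, for $q(u)=\min(3u,2/5)$. In that case $\I(q)=3(6/5)^{1/3}$.

\subsection{The Sherrington--Kirkpatrick Model}

Let $H_N$ and $H'_N$ be independent copies of $\frac\beta{\sqrt N}\sum_{i<j}g_{ij}\s_i\s_j+h\sum_i\s_i$ on $\{-1,1\}^N$. With further independent standard Gaussians $J_{ij}$, consider the Gibbs measure proportional to
\[
\exp\Big(H_N(\s)+H_N'(\s')+\frac{\sqrt z}N\sum_{i,j\le N}J_{ij}\s_i\s'_j\Big).
\]
Let $\D_N(z)$ be the mean square difference between the overlaps of the two components, for two samples from this measure.

\begin{cor}[SK Model]
Suppose that the Parisi measure at $(\beta,h)$ is not a point mass, and let $q$ be its quantile function. Then $0<\I(q)<\infty$ and
\[
\lim_{z\to\infty}\ \lim_{N\to\infty}z^{2/3}\,\D_N(z)=\frac{4^{2/3}}3\,\lambda_*\,\I(q).
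\]
\end{cor}

\begin{proof}
Aronow and Lopatto \cite{al} prove that the overlap array of the SK model converges in law to that of the cascade with Parisi function $q$, with independent uniform signs attached to the replicas if $h=0$. By Proposition \ref{standard}(ii), $\D_N(z)$ tends to $\D(z)$ if $h\ne0$, and to $\D^\pm(z)$ if $h=0$.

By Lopatto's theorems \cite{lop1,lop2}, the support of the Parisi measure is an interval, in whose interior the measure has a smooth density. So $q$ is constant on the intervals corresponding to atoms, and is $C^1$ with $q'>0$ on the open set corresponding to positive density. These sets together have full measure, and $\I(q)>0$. If $h\ne0$, there is an atom at the left end of the support \cite{lop2}, so $q$ is constant near $0$. If $h=0$, the left end is $0$ \cite{lop1} and the density is positive there \cite[Section 5.2]{pei}. In both cases Assumption \ref{regular} holds, and Corollary \ref{locking} applies.
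\end{proof}

\begin{rem}
In \cite{fpr}, $\D(z)$ is matched with the perturbative expression $N^{1/2}z^{-3/2}$, and this leads to a correction $N^{-3/4}$ to the free energy per spin. With \eqref{law} as input, the same matching would take place at $z=N^{3/5}$ and would give $N^{-4/5}$. The matching is heuristic, and we do not justify it here.
\end{rem}

\section{Proofs}\label{proofs}

The letter $K$ stands for finite constants independent of $z$, which may change from line to line.

We begin with the Poisson functional that describes one block of levels. Let $\Pi$ be a Poisson process of unit intensity on $[0,1]\times\R_+$, together with one additional point $(s,0)$, where $s$ is uniform. Let $\Pi'$ be an independent copy. For a bounded measurable function $c$ on $[0,1]^2$, set
\[
\Lambda[c]\defi\log\E\exp\min_{(s,y)\in\Pi,\ (s',y')\in\Pi'}\big(y+y'+c(s,s')\big).
\]
We write $\Lambda(\psi)$ when $c(s,s')=(\psi(s)-\psi(s'))^2$, and $\Lambda_T$ when moreover $\psi(s)=T^{3/2}s$. Clearly $\Lambda[0]=0$, and $\Lambda[c]$ is nondecreasing in $c$.

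\begin{lem}\label{poisson}
{\rm (a)} For bounded $f$, we have $\Lambda[c(s,s')+f(s)+f(s')]=\Lambda[c]+2\int_0^1f$. In particular $|\Lambda(\psi)-\Lambda(\tilde\psi)|\le4D\|\psi-\tilde\psi\|_1$ for functions with values in $[0,D]$.

{\rm (b)} If $\psi:[0,1]\to[0,D]$ is nondecreasing, then $\Lambda(\psi)\le4D^{2/3}$.

{\rm (c)} We have $Q(T)\defi Te^{\Lambda_T}=\sum_{k\ge1}Q_k(T)$, where
\[
Q_k(T)=\int\prod_{i=1}^{k-1}2(s_{i+1}-s_i)\,\exp\Big(-\int_0^T(v(s)-s)^2ds\Big)\,ds_1\cdots ds_k\,dv_1\cdots dv_{k-1}.
\]
The integral is over $0=s_0<s_1<\dots<s_k<s_{k+1}=T$ and $0=v_0<v_1<\dots<v_k=T$, and $v(s)=v_i$ on $(s_i,s_{i+1})$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the $\sigma$-finite law of $\Pi$ shifted vertically by an independent amount $m$ of ``law'' $e^{-m}dm$ on $\R$. For bounded $f$, the restriction of $\mathcal P$ to configurations lying above the graph of $f$ is $e^{-\int f}$ times the law of a unit Poisson process on $\{y>f(s)\}$. For constant $f$ this is the decomposition of a Poisson process according to its lowest point, and the general case follows by restricting further.

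If a functional $M$ increases by $m$ under the shift by $m$, then $\E e^{M(\Pi)}=\mathcal P(M>0)$. In particular $\E\exp\min_{\Pi'}(y'+\phi(s'))=\exp\int\phi$ for bounded $\phi$. Therefore
\begin{equation}\label{envelope}
e^{\Lambda[c]}=\E\exp\int_0^1\phi=\mathcal P\Big(\int_0^1\phi>0\Big),\qquad\phi(v)\defi\min_{(s,y)}\big(y+c(s,v)\big).
\end{equation}
This shows that adding $f(s')$ to $c$ adds $\int f$ to $\Lambda$. The same is true of $f(s)$, by exchanging $\Pi$ and $\Pi'$. The second claim in (a) follows with $f=2D|\psi-\tilde\psi|$.

Suppose now that $\psi$ is smooth and strictly increasing. Let $(s_i,y_i)$, with $s_1<\dots<s_k$, be the points that contribute to the envelope $\phi$. The $i$-th point is the minimizer on an interval $(v_{i-1},v_i)$, where $0=v_0<\dots<v_k=1$. All other points lie above
\[
\phi^c(s)\defi\max_{v\in[0,1]}\big(\phi(v)-(\psi(s)-\psi(v))^2\big)\ \ge\ \phi(s).
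\]
By the Mecke formula, the contributing points have density $e^{-\int\phi^c}$ under $\mathcal P$. Integrating over their common vertical shift in \eqref{envelope} gives the factor $e^{\int(\phi-\phi^c)}$. The remaining heights are determined by
\[
y_{i+1}-y_i=(\psi(s_i)-\psi(v_i))^2-(\psi(s_{i+1})-\psi(v_i))^2 .
\]
Changing variables from these differences to the $v_i$, we obtain
\begin{equation}\label{expansion}
e^{\Lambda(\psi)}=\sum_{k\ge1}\int e^{\int(\phi-\phi^c)}\prod_{i=1}^{k-1}2\big(\psi(s_{i+1})-\psi(s_i)\big)\,d\psi(v_i)\prod_{i=1}^kds_i .
\end{equation}
With $j=k-1$, the product of the increments of $\psi$ is at most $(D/j)^j\le D^j/j!$. So the $k$-th term is at most
\begin{equation}\label{crude}
(2D^2)^j/(j!)^3 .
\end{equation}
The sum of these is at most $\exp(3(2D^2)^{1/3})$. This proves (b) for smooth $\psi$, and (a) extends it to all nondecreasing $\psi$.

For (c), the exponent in \eqref{expansion} is $T^3$ times its value for $\psi(s)=s$. In that case the maximum defining $\phi^c(s)$ is attained at $v(s)$. Let $\hat s(v)=s_i$ on $(v_{i-1},v_i)$ be the inverse staircase. Then $(\phi^c)'(s)=2(v(s)-s)$, $\phi'(v)=2(v-\hat s(v))$ and $\phi^c(0)=\phi(0)$. By Fubini's theorem $2\int(1-v)\hat s(v)dv=\int(1-v(s))^2ds$, and hence
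\[
\int_0^1(\phi^c-\phi)=2\int_0^1(1-s)\big(v(s)+\hat s(s)-2s\big)ds=\int_0^1(v(s)-s)^2ds .
\]
Rescaling all $s_i$ and $v_i$ by $T$ gives (c).
\end{proof}

The quartic oscillator enters through the next statement.

\begin{prop}\label{rate}
$\Lambda_T/T\to\lambda_*$ as $T\to\infty$.
\end{prop}

\begin{proof}
The path $x(s)=v(s)-s$ starts and ends at $0$ and has slope $-1$. At time $s_i$ it jumps up from $l_i=v_{i-1}-s_i$ to $u_i=v_i-s_i$. The change of variables $(T,s,v)\mapsto(l_i,u_i)_{i\le k}$ has Jacobian one. For $\lambda\ge0$ and $V(x)=\lambda x+x^3/3$, it gives
\[
\begin{aligned}
\widehat Q_k(\lambda)&\defi\int_0^\infty e^{-\lambda T}Q_k(T)\,dT\\
&=\int\one_{\{l_1<0<u_k\}}\prod_{i=1}^k\one_{\{l_i<u_i\}}e^{V(l_i)-V(u_i)}\prod_{i=1}^{k-1}2(u_i-l_{i+1})_+\,dl\,du .
\end{aligned}
\]
Thus $\widehat Q_k(\lambda)=\frac12(\A^k\one_{\R_+})'(0)$, where
\[
(\A\chi)(x)\defi2\int_{-\infty}^x(x-l)\,e^{V(l)}\int_l^\infty e^{-V(u)}\chi(u)\,du\,dl .
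\]
Put $\mathcal B\chi=\chi''-V'\chi'+2x\chi$. Direct differentiation shows that
\begin{equation}\label{identities}
(\mathcal B\chi)'=e^V(e^{-V}\chi'')'+2\chi,\qquad \mathcal B(e^{V/2}f)=-e^{V/2}H_\lambda f .
\end{equation}

{\it Upper bound.} Take $\lambda=\lambda_*$. The ground state $f$ of $H_{\lambda_*}$ is a positive Schwartz function. By \eqref{identities}, $\chi=e^{V/2}f$ satisfies $(e^{-V}\chi'')'=-2e^{-V}\chi$. Moreover $e^{-V}\chi''$ vanishes at $+\infty$, and $\chi,\chi'$ vanish at $-\infty$. Three integrations give $\chi=\A\chi$. In particular $\chi$ is increasing, so $\one_{\R_+}\le\chi/\chi(0)$ and
\[
\widehat Q_k(\lambda_*)\le\frac{\chi'(0)}{2\chi(0)}\qquad\text{for every }k.
\]
By \eqref{crude}, the terms with $k>6T+7$ contribute at most $K$ to $Q$ on $[T,T+1]$. Since $Q$ is increasing,
\[
Q(T)\le\int_T^{T+1}Q\le K(T+1)e^{\lambda_*T}.
\]

{\it Lower bound along a sequence.} Suppose that $\lambda\ge0$ and $\sum_k\widehat Q_k(\lambda)<\infty$. Let
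\[
\chi=\sum_{k\ge1}\A^k\one_{\R_+}=\A(\one_{\R_+}+\chi),\qquad\Psi(l)=\int_l^\infty e^{-V}(\one_{\R_+}+\chi).
\]
The function $\Psi$ is nonincreasing and $\int_{-\infty}^0e^V\Psi=\sum_k\widehat Q_k(\lambda)$, so $\Psi$ is finite everywhere. Hence the nondecreasing function $\chi$ is finite, and $\chi''=2e^V\Psi$.

By \eqref{identities}, $\mathcal B\chi+2x_+$ is constant. For $x<0$ this expression is at most $\chi''(x)$, which is integrable near $-\infty$. So the constant is at most $0$, and $\mathcal B\chi\le0$ everywhere. Thus $f=e^{-V/2}\chi$ is positive and $H_\lambda f\ge0$. For every smooth $g$ of compact support,
\[
\int gH_\lambda g=\int f^2\big((g/f)'\big)^2+\int g^2\,\frac{H_\lambda f}f\ge0 .
\]
So $E(\lambda)\ge0$, that is, $\lambda\ge\lambda_*$. We conclude that $\limsup T^{-1}\log Q(T)\ge\lambda_*$.

{\it Existence of the limit.} Call {\it link} a path with $k=1$, $l_1\in(-2,-1)$ and $u_1\in(1,2)$. Its duration is less than $4$. Let $c_0>0$ be the total weight of the links in the above integral with $\lambda=0$. Concatenate $j$ times a path of duration in $[T,T+1]$ followed by a link. This juxtaposes the coordinates $(l_i,u_i)$, and each junction creates an extra factor $2(u_i-l_{i+1})\ge2$.

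The pieces can be recovered from the concatenated path. Indeed, the first junction is the only zero $\tau\in[T,T+1]$ of the path with no jump in $(\tau,\tau+1]$, the link ends at the next zero, and so on. As $Q$ is increasing, it follows for $j=\lfloor S/(T+5)\rfloor\ge1$ that
\[
SQ(S)\ge\int_0^SQ\ge\big(c_0Q(T)\big)^j .
\]
Hence $\liminf S^{-1}\log Q(S)\ge(T+5)^{-1}\log(c_0Q(T))$ for every $T$. The lower limit therefore equals the upper limit, and both equal $\lambda_*$.
\end{proof}

We now consider a single block. Let $\theta\in[2/3,1)$, $\eps=1-\theta$ and $1\le r<n$. Take two independent cascades with levels $a_i=\theta+i\eps/n$, $1\le i\le r$. Set $a_0=\theta$, $a_{r+1}=1$ and $\pi_i=a_{i+1}-a_i$, so that $\sum_{i=0}^r\pi_i=\eps$.

Given $0=p_0\le\dots\le p_r$, let $X$ be the centered Gaussian field with covariance $p_ip_j$, where $i$ and $j$ are the generations of the last common ancestors in the two trees. Put
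\[
Z=\sum_{\alpha,\alpha'}w_\alpha w'_{\alpha'}e^{X(\alpha,\alpha')},\qquad Z_0=\sum_{\alpha,\alpha'}w_\alpha w'_{\alpha'},
\]
\[
b=\frac12\sum_{i=1}^ra_i(p_i^2-p_{i-1}^2)=\frac12\Big(p_r^2-\sum_{i=0}^r\pi_ip_i^2\Big).
\]
Divide $[0,1]$ into consecutive intervals of lengths $\pi_i/\eps$, $0\le i\le r$, and let $\psi$ equal $\frac12\sqrt\eps\,p_i$ on the $i$-th one. The following estimate is the main step of the proof.

\begin{prop}\label{block}
If $\eps p_r\le1$, then $\log\E Z^\theta$ and $\theta\,\E\log Z$ both differ from
\[
\theta\,\E\log Z_0+\theta b+\Lambda(\psi)
\]
by at most $K\log n$, where $K$ is an absolute constant.
\end{prop}

\begin{proof}
{\it Step 1: two spines.} Write $Z^\theta=\sum w_\alpha w'_{\alpha'}e^{X(\alpha,\alpha')}Z^{-\eps}$. Apply the Mecke formula at each level of both trees, and the Cameron--Martin formula to the factor $e^{X(\alpha,\alpha')}$.

The first tree becomes a distinguished line of descent, with cumulated logarithmic weights $0=x_0,x_1,\dots,x_r$. To its vertex of generation $i$ is attached an independent cascade $\mathcal T_i$ with levels $a_{i+1},\dots,a_r$, where $\mathcal T_r$ is a single leaf of weight one. The second tree is described in the same way by $x'_j$ and $\mathcal T'_j$. On $\mathcal T_i\times\mathcal T'_j$ the field is shifted by $p_ip_j$. Since $\sum_i(1-a_i)(x_i-x_{i-1})=\sum_i\pi_ix_i$, we get
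\begin{equation}\label{spine}
\E Z^\theta=e^{p_r^2/2}\prod_{i=1}^ra_i^2\int_{\R^{2r}}e^{\sum_i\pi_i(x_i+x_i')}\,\E\Big[\Big(\sum_{i,j=0}^re^{x_i+x_j'+p_ip_j}Z_{ij}\Big)^{-\eps}\Big]dx\,dx' .
\end{equation}
Here $Z_{ij}$ is the partition function of $\mathcal T_i\times\mathcal T_j'$ in the unshifted field. The joint law of the $Z_{ij}$ does not depend on $x,x'$.

{\it Step 2: the $Z_{ij}$ can be replaced by constants.} The total weight of $\mathcal T_i$ has the law of $c_iS_{a_{i+1}}$ for a constant $c_i$, with $S_1=1$. We claim that
\begin{equation}\label{moments}
\E\widetilde Z_{ij}^{\,\eps}+\E\widetilde Z_{ij}^{\,-\eps}\le K,\qquad\text{where}\quad\widetilde Z_{ij}\defi\frac{Z_{ij}}{c_ic_j\,e^{(p_r^2-p_ip_j)/2}} .
\end{equation}
On $\mathcal T_i\times\mathcal T'_j$, the field is the sum of a common Gaussian variable of variance $p_ip_j$ and of an independent field $X^\circ$ with covariance $p_kp_l-p_ip_j$, for $k\ge i$ and $l\ge j$. The common variable contributes a factor $e^{\eps^2p_ip_j/2}\le e^{1/2}$ to either moment. By \eqref{stable}, $\E S_a^{\pm\eps}\le K$ for $a\ge2/3$. So the bound on the positive moment follows from Jensen's inequality with respect to $X^\circ$.

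For the negative moment, observe that
\[
p_kp_l-p_ip_j\le p_r(p_k-p_i)+p_i(p_l-p_j),
\]
with equality for $k=l=r$. Kahane's inequality \cite{kahane} states that, for convex $f$ and fixed variances, $\E f(\sum we^{X})$ increases when the covariances of $X$ increase. We apply it to $f(t)=t^{-\eps}$, first for finite sums and then in the limit. It allows us to replace $X^\circ$ by a field whose covariance is the right side above. That field is a sum of one-sided fields at levels larger than $\theta$, of total variance $p_r^2-p_ip_j$. By \eqref{onesided}, it multiplies the total weight in law by a constant which is at least $e^{\theta(p_r^2-p_ip_j)/2}$. Therefore
\[
\E\widetilde Z_{ij}^{\,-\eps}\le e^{\eps^2p_r^2/2}\,\E S_{a_{i+1}}^{-\eps}\,\E S_{a_{j+1}}^{-\eps}\le K,
\]
and \eqref{moments} is proved.

Let $M=\max_{i,j}(x_i+x_j'+\log(c_ic_j)+\frac12p_ip_j)$. The inner sum in \eqref{spine}, divided by $e^{p_r^2/2+M}$, is at least $\widetilde Z_{ij}$ for the maximizing pair, and at most $\sum_{i,j}\widetilde Z_{ij}$. Moreover
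\[
\E\Big(\sum\widetilde Z_{ij}\Big)^{-\eps}\ge\Big(\sum\E\widetilde Z_{ij}^{\,\eps}\Big)^{-1}\ge\frac1{Kn^2}.
\]
So, up to a factor between $1/(Kn^2)$ and $K$, $\E Z^\theta$ equals
\begin{equation}\label{tropical}
e^{\theta p_r^2/2}\prod_{i=1}^ra_i^2\int_{\R^{2r}}\exp\Big(\sum_i\pi_i(x_i+x_i')-\eps M\Big)dx\,dx' .
\end{equation}

{\it Step 3: evaluation of the integral.} Substitute $y_i=-\eps(x_i+\log c_i+p_i^2/4)$, and similarly for $y'_j$. With $\rho_i=\pi_i/\eps$, and up to a factor which does not depend on the $p_i$, the integral in \eqref{tropical} becomes
\[
e^{-\frac12\sum\pi_ip_i^2}\int\exp\Big(-\sum_{i=0}^r\rho_i(y_i+y_i')+\min_{i,j}\big(y_i+y_j'+\tfrac\eps4(p_i-p_j)^2\big)\Big)dy\,dy',
\]
where $y_0$ and $y'_0$ are held fixed. As $\sum\rho_i=1$, the integrand does not change when a constant is added to all the $y_i$, or to all the $y'_j$. We may thus integrate over $\{\min y_i=\min y'_j=0\}$ instead.

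On the face $y_k=0$, the measure $\prod_{i\ne k}e^{-\rho_iy_i}dy_i$ equals $\rho_k\prod_{i\ne k}\rho_ie^{-\rho_iy_i}dy_i$ divided by $\prod_i\rho_i$. Up to this last constant, we recognize the joint law of the lowest heights of $\Pi$ above the intervals of lengths $\rho_i$. The integral is therefore $(\prod_i\rho_i)^{-2}e^{\Lambda(\psi)}$. Dividing by the same formula for $p=0$, and using $\eps\sum\pi_ip_i^2\le1$, we find
\begin{equation}\label{annealed}
\big|\log\E Z^\theta-\log\E Z_0^\theta-\theta b-\Lambda(\psi)\big|\le K\log n .
\end{equation}

{\it Step 4: from the moment to the logarithm.} Let $\mathcal W$ and $\mathcal W'$ denote the Poisson points of the two trees. Since $p_0=0$, given $\mathcal W'$ the vertices of the first generation of the first tree carry i.i.d.\ marks. By Proposition \ref{standard}(i), $Z=c(\mathcal W')S$ for some function $c$, where $S$ has the law of $S_{a_1}$ and is independent of $\mathcal W'$. By symmetry $Z=c(\mathcal W)S'$, with $S'$ of the same law.

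Take logarithms of the two representations and condition on $\mathcal W'$. As $\mathcal W$ and $\mathcal W'$ are independent,
\[
\log c(\mathcal W')-\E\log c=\E[\log S'\,|\,\mathcal W']-\E\log S' .
\]
Let $J=\log\E S^\theta-\theta\,\E\log S$. Jensen's inequality gives $\log\E c^\theta\le\theta\,\E\log c+J$. Hence
\[
0\le\log\E Z^\theta-\theta\,\E\log Z\le2J\le2\log\frac{\Gamma(1-\theta/a_1)}{\Gamma(1-\theta)}\le K\log n .
\]
This applies also to $Z_0$. Together with \eqref{annealed}, it proves the proposition.
\end{proof}

Next we put the blocks together. From now on $z$ is large, $\ell=z^{-1/4}$ and $n=\lceil z\rceil$. Let $q$ be a continuous Parisi function with $q(0)=0$, which may depend on $z$. Consider {\it cuts} $2\ell\le t_0<\dots<t_m=1$. Write $I_k=[t_{k-1},t_k]$ and $d_k=q(t_k)-q(t_{k-1})$, and suppose that
\begin{equation}\label{cuts}
z^{-2}\le|I_k|\le\ell,\qquad d_k\le\ell\qquad(1\le k\le m).
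\end{equation}
For $s\in[0,1]$, set
\[
\psi_k(s)\defi\tfrac12\sqrt{z\,t_k|I_k|}\;\big(q(t_{k-1}+s|I_k|)-q(t_{k-1})\big).
\]

\begin{lem}\label{glue}
{\rm (a)} With an absolute constant $K$,
\[
\Delta^\pm(z)\le\frac12z\,t_0\,q(t_0)^2+\sum_{k=1}^m\frac{\Lambda(\psi_k)+K\log z}{t_{k-1}} .
\]
{\rm (b)} Suppose in addition that the $I_k$ have equal lengths, that $q(t_0)=0$, and that $q$ is constant on the last fraction $\kappa$ of each $I_k$, where $0<\kappa<1$ and $\kappa n$ is an integer. Then
\[
\Delta(z)\ge\sum_{k=1}^m\frac{\Lambda(\psi_k)-K\log z-2/\kappa}{t_{k-1}} .
\]
\end{lem}

\begin{proof}
Divide $[0,t_0]$ and each $I_k$ into $n$ equal cells. Replace $q$ by a step function which, on each cell, takes one of the values of $q$ on the closure of that cell. On a cell adjacent to a cut or to $0$, choose the value at that point. By Lemmas \ref{basic}(b) and \ref{poisson}(a), this changes $\Delta$, $\Delta^\pm$ and each $\Lambda(\psi_k)$ by at most $K$.

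In case (a), the levels are all the division points other than the cuts. In case (b), we keep only the points $t_{k-1}+i|I_k|/n$ with $1\le i\le(1-\kappa)n$, and the single level $t_0/2$ below $t_0$. In both cases the step function jumps only at levels.

Let $x$ be a pair of vertices, one from each tree, at the last level below $t_k$. In case (a), $x$ also includes a sign, which multiplies the whole field. Let $W_x$ be the product of the Poisson points along the two ancestral lines, times the exponential of those terms of $\sqrt zY$ in \eqref{field} whose two levels are below $t_k$. Define
\[
\Sigma_k=\sum_xW_x^{t_k},\qquad L_k=\frac1{t_k}\E\log\Sigma_k ,
\]
and let $L_k^0$ be the same quantity with neither field nor sign. Then $F^\pm=L_m-L_m^0-\log2$ in case (a), and $F=L_m-L_m^0$ in case (b).

Summing first over the descendants of a pair $x$ at the last level below $t_{k-1}$, we have
\begin{equation}\label{recursion}
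\Sigma_k=\sum_xW_x^{t_k}Z_k(x).
\end{equation}
The family $(Z_k(x))_x$ is independent of $(W_x)_x$. Its members depend on each other, but they have a common law. The $t_k$-th powers of the points at level $\zeta$ form a Poisson process with parameter $\zeta/t_k$. For fixed $x$, the terms of \eqref{field} with one level in $I_k$ and the other below $t_{k-1}$ are one-sided. By \eqref{onesided}, $Z_k(x)$ has the law of $e^{\beta_k}Z$. Here $\beta_k=z\,t_k\,q(t_{k-1})\int_{I_k}u\,dq$, and $Z$ is the partition function of Proposition \ref{block} with
\[
\theta=t_{k-1}/t_k,\qquad p_i=t_k\sqrt z\,\big(q((t_ka_i)+)-q(t_{k-1})\big).
\]
By \eqref{cuts}, $\theta\ge2/3$ and $\eps p_r=\sqrt z\,|I_k|\,d_k\le1$. The function $\psi$ of that proposition is the discretized $\psi_k$. Moreover
\begin{equation}\label{baseline}
\frac{\beta_k+b}{t_k}=\frac z2\int_{I_k}u\,d(q^2),
\end{equation}
which is the share of $I_k$ in the linear term subtracted in the definition of $\Delta$.

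Without the field everything is explicit. If $\zeta<t_{k-1}<\zeta^+$ are the levels adjacent to the cut, \eqref{mass} and \eqref{stable} give
\begin{equation}\label{free}
L_k^0-L_{k-1}^0-\frac{\E\log Z_0}{t_k}=\frac2\zeta\log\frac{\Gamma(1-\zeta/\zeta^+)}{\Gamma(1-\zeta/t_{k-1})}+2\gamma\Big(\frac1{t_{k-1}}-\frac1{\zeta^+}\Big).
\end{equation}
Since $t_{k-1}/2\le\zeta\le t_{k-1}-z^{-4}$, this is at most $K\log z/t_{k-1}$ in absolute value.

(a) By \eqref{recursion}, $\Sigma_k^\theta\le\sum_xW_x^{t_{k-1}}Z_k(x)^\theta$. Jensen's inequality, conditionally on the $W_x$, yields
\[
L_k-L_{k-1}\le\frac{\beta_k}{t_k}+\frac{\log\E Z^\theta}{t_{k-1}} .
\]
Jensen's inequality with respect to the Gaussian variables yields
\[
L_0-L_0^0\le\frac12z\,t_0\,q(t_0)^2+\frac{\log2}{t_0}.
\]
Now sum over $k$, and use Proposition \ref{block}, \eqref{baseline} and \eqref{free}.

(b) Let $P_x=W_x^{t_{k-1}}/\Sigma_{k-1}$, and let ${\rm Ent}(P)=-\sum_xP_x\log P_x$. Then
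\[
\Sigma_k=\Sigma_{k-1}^{1/\theta}\sum_xP_x\,P_x^{1/\theta-1}Z_k(x),
\]
and Jensen's inequality with respect to $P$ gives
\[
L_k-L_{k-1}\ge\frac{\beta_k+\E\log Z}{t_k}-\frac{|I_k|}{t_kt_{k-1}}\,\E\,{\rm Ent}(P).
\]
The entropy of $P$ is at most the sum of the entropies of its two marginals.

Let $a=\zeta/t_{k-1}$, with $\zeta$ as in \eqref{free}. Condition on everything except the Poisson points and the Gaussian variables indexed by the vertices at level $\zeta$ of the first tree. By Proposition \ref{standard}(i), the unnormalized masses of the first marginal are then a superposition of independent Poisson processes with intensities proportional to $w^{-1-a}dw$. Their sum is finite, so they form a single process of this type. The marginal is thus Poisson--Dirichlet with parameter $a$. A size-biased weight has the Beta$(1-a,a)$ law, so the mean entropy is
\[
\frac{\Gamma'(1)}{\Gamma(1)}-\frac{\Gamma'(1-a)}{\Gamma(1-a)}\le\frac1{1-a}\le\frac{t_{k-1}}{\kappa|I_k|}.
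\]
The same holds for the second marginal, and the entropy term is at most $2/(\kappa t_k)$. Since $L_0=L_0^0$, we conclude as in (a).
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} By Lemma \ref{basic}(c), subtracting a constant from $q$ does not change $\Delta$. So we assume $q(0)=0$. As $\Delta\le\Delta^\pm$, it suffices to bound $\Delta^\pm$ from above and $\Delta$ from below. Fix $0<\rho<\lambda_*$ and a finite union $A$ of compact intervals contained in $O$. By Proposition \ref{rate}, there is a constant $K_\rho$ such that
\begin{equation}\label{linear}
|\Lambda_T-\lambda_*T|\le\rho T+K_\rho\qquad\text{for all }T\ge0 .
\end{equation}

{\it Upper bound.} Extend $q$ by zero to the left of the origin, and replace it by $\bar q(u)=z\int_{u-1/z}^uq$. This changes $\Delta^\pm$ by at most $2$. The function $\bar q$ is $z$-Lipschitz, it satisfies $\bar q(u)\le Cu$, and $\bar q\,'\to q'$ uniformly on $A$ as $z\to\infty$.

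Take $t_0=2\ell$ and $m=\lceil2/\ell\rceil$, and choose the cuts so that $u+\bar q(u)$ has equal increments over the $I_k$. These increments lie in $[\ell/4,\ell]$, so \eqref{cuts} holds. Also $(1+C)t_k\ge2\ell+k\ell/4$, whence $\sum_k1/t_{k-1}\le Kz^{1/4}\log z$. Lemma \ref{glue}(a) gives
\[
\Delta^\pm(z)\le\sum_{k=1}^m\frac{\Lambda(\psi_k)}{t_{k-1}}+Kz^{1/4}(\log z)^2 .
\]
If $I_k\subset A$, then $\Lambda(\psi_k)\le\Lambda_{T_k}$ with $T_k=|I_k|(zt_k/4)^{1/3}(\max_{I_k}\bar q\,')^{2/3}$. By \eqref{linear} and convergence of Riemann sums, these blocks contribute at most
\[
(z/4)^{1/3}\Big((\lambda_*+\rho)\int_A(q'(u)/u)^{2/3}du+o(1)\Big).
\]
By Lemma \ref{poisson}(b) and H\"older's inequality, the other blocks contribute at most
\[
Kz^{1/3}\sum_{I_k\not\subset A}\frac{|I_k|^{1/3}d_k^{2/3}}{t_k^{2/3}}\le Kz^{1/3}\Big(\sum_{I_k\not\subset A}\frac{|I_k|}{t_k^{2/3}}\Big)^{1/3}\Big(\sum_{k}\frac{d_k}{t_k^{2/3}}\Big)^{2/3}.
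\]
The last sum is at most $C^{2/3}\int\bar q^{\,-2/3}d\bar q\le3C^{2/3}$. The preceding one is at most $\int_{[0,1]\setminus A}u^{-2/3}du+o(1)$, and $K$ does not depend on $A$. Let $z\to\infty$, then let $A$ increase to $O$ and $\rho\to0$. This gives $\limsup(z/4)^{-1/3}\Delta^\pm(z)\le\lambda_*\I(q)$.

{\it Lower bound.} Constants may now depend on $A$. Let $t_0=\min A$, and divide $[t_0,1]$ into $m=\lceil(1+\max_Aq')/\ell\rceil$ equal blocks. Put $\gamma_k=\min_{I_k}q'$ if $I_k\subset A$, and $\gamma_k=0$ otherwise. Let $\kappa=\lceil nz^{-1/16}\rceil/n$.

Let $\tilde q$ be the continuous function which vanishes on $[0,t_0]$, has slope $\gamma_k$ on the first fraction $1-\kappa$ of $I_k$, and is constant on the rest of $I_k$. Then $\Delta_q\ge\Delta_{\tilde q}$ by Lemma \ref{basic}(c). Lemma \ref{glue}(b) applies to $\tilde q$, with
\[
\psi_k(s)=T_k^{3/2}\min(s,1-\kappa),\qquad T_k=|I_k|(zt_k/4)^{1/3}\gamma_k^{2/3}\le Kz^{1/12}.
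\]
With $f=\rho^{-1}T_k^3\kappa^2\one_{[1-\kappa,1]}$, we have
\[
\frac{T_k^3}{1+\rho}(s-s')^2\le(\psi_k(s)-\psi_k(s'))^2+f(s)+f(s').
\]
By Lemma \ref{poisson}(a) and \eqref{linear},
\[
\Lambda(\psi_k)\ge\frac{\lambda_*-\rho}{(1+\rho)^{1/3}}\,T_k-K_\rho-\frac{2T_k^3\kappa^3}\rho .
\]
Both $T_k^3\kappa^3$ and $1/\kappa$ are $O(z^{1/16})$, and $m=O(z^{1/4})$. All the errors thus add up to $O(z^{5/16})=o(z^{1/3})$, and
\[
\liminf_{z\to\infty}\frac{\Delta(z)}{(z/4)^{1/3}}\ge\frac{\lambda_*-\rho}{(1+\rho)^{1/3}}\int_A\Big(\frac{q'(u)}u\Big)^{2/3}du .
\]
Letting $A$ increase to $O$ and $\rho\to0$ finishes the proof. \hfill$\square$

\appendix

\section{Concavity in the Covariance}

We prove Theorem \ref{concave}. By Fourier--Walsh expansion, the field has the law of $\sum_Sb_Sg_S\s_S$. Here $\s_S=\prod_{i\in S}\s_i$, the $g_S$ are independent standard Gaussians, and $v_S=b_S^2$ is a linear function of the covariance. Let $Z=\sum_\s e^{H(\s)}$ and $P=\E\log Z$. Gaussian integration by parts gives $2\partial_{v_S}P=\frac12\E\langle(\s_S^1-\s_S^2)^2\rangle$. Computing the second derivative of $P$ with respect to $b$ in a direction $d$ in two ways, we get
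\[
\frac12\E\Big\langle\Big(\sum_Sd_Sg_S(\s_S^1-\s_S^2)\Big)^2\Big\rangle=\frac12\sum_Sd_S^2\,\E\langle(\s_S^1-\s_S^2)^2\rangle+4\sum_{S,T}b_Sd_S\,b_Td_T\,\partial_{v_S}\partial_{v_T}P .
\]
Under $\E\langle\cdot\rangle$, and given $(\s^1,\s^2)$, the density of $g$ is proportional to
\[
e^{-|g|^2/2}\,e^{H(\s^1)+H(\s^2)}Z^{-2}.
\]
This is the standard Gaussian density times a log-concave function. It is invariant under $g_S\mapsto g_S\s_S^1\s_S^2$, and this map changes the sign of $\sum_Sd_Sg_S(\s_S^1-\s_S^2)$. That linear form is therefore centered. By the Brascamp--Lieb inequality \cite{bl}, its variance is at most $\sum_Sd_S^2(\s_S^1-\s_S^2)^2$. Hence the Hessian of $P$ in $v$ is nonpositive when all $v_S>0$, and concavity extends to the boundary by continuity. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{al} P.~M. Aronow and P. Lopatto, {\it Overlap structure of mixed even $p$-spin models}, arXiv:2609.17442.
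\bibitem{barany} I. B\'ar\'any, {\it Sylvester's question: the probability that $n$ points are in convex position}, Ann. Probab. 27 (1999).
\bibitem{bk} E. Bolthausen and N. Kistler, {\it On a nonhierarchical version of the generalized random energy model}, Ann. Appl. Probab. 16 (2006).
\bibitem{bs} E. Bolthausen and A.-S. Sznitman, {\it On Ruelle's probability cascades and an abstract cavity method}, Comm. Math. Phys. 197 (1998).
\bibitem{bovier} A. Bovier and I. Kurkova, {\it Derrida's generalised random energy models 1: models with finitely many hierarchies}, Ann. Inst. H. Poincar\'e Probab. Statist. 40 (2004).
\bibitem{bl} H.~J. Brascamp and E.~H. Lieb, {\it On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976).
\bibitem{chi} H.-B. Chen, F.-H. Ho and V. Issa, {\it Free energy of non-convex vector spin glasses}, arXiv:2610.18744.
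\bibitem{ek} F. Engler and J. Ko, {\it Synchronization of enriched spin glasses}, arXiv:2611.03587.
\bibitem{fpr} S. Franz, G. Parisi and F. Ricci-Tersenghi, {\it Overlap locking and non-perturbative effects in spin glasses}, arXiv:2602.18399.
\bibitem{fpr2} S. Franz, G. Parisi and F. Ricci-Tersenghi, {\it Replica symmetry breaking in long-range spin glasses: the Dyson hierarchical model and the one-dimensional ring, with and without a random field}, arXiv:2612.47081.
\bibitem{gt} G. Genovese and D. Tantari, {\it Overlap synchronisation in multipartite random energy models}, arXiv:1705.03939.
\bibitem{guto} F. Guerra and F.~L. Toninelli, {\it The thermodynamic limit in mean field spin glass models}, Comm. Math. Phys. 230 (2002).
\bibitem{kahane} J.-P. Kahane, {\it Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec 9 (1985).
\bibitem{kida} S. Kida, {\it Asymptotic properties of Burgers turbulence}, J. Fluid Mech. 93 (1979).
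\bibitem{lop1} P. Lopatto, {\it Full replica symmetry breaking in the Sherrington--Kirkpatrick model}, arXiv:2607.11756.
\bibitem{lop2} P. Lopatto, {\it Parisi measure of the Sherrington--Kirkpatrick model with external field}, arXiv:2610.00127.
\bibitem{book} D. Panchenko, {\it The Sherrington--Kirkpatrick Model}, Springer, 2013.
\bibitem{multi} D. Panchenko, {\it The free energy in a multi-species Sherrington--Kirkpatrick model}, Ann. Probab. 43 (2015).
\bibitem{pei} Y.~R. Pei, {\it Upper deviations of the Sherrington--Kirkpatrick free energy: the fifth-order law and the onset of constrained Parisi measures}, arXiv:2610.06480.
\bibitem{ruelle} D. Ruelle, {\it A mathematical reformulation of Derrida's REM and GREM}, Comm. Math. Phys. 108 (1987).
\end{thebibliography}

\end{document}
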